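\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\WS}{\mathrm{WS}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\E}[1]{\mathbf E\left[#1\right]}
\newcommand{\var}{\operatorname{var}}
\newcommand{\clip}{\operatorname{clip}}

\title{A Subexponential Bound at Three Occurrences and Exponential Separations at Four for Moser--Tardos and WalkSAT on 3-CNF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the variable-occurrence degree at which the Moser--Tardos algorithm and pure random-walk WalkSAT begin to need exponential time on 3-CNF. Gao, He, and Jiang showed that both run in linear expected time at degree two, and gave formulas of degree three with $m$ clauses that take $2^{\Theta(\sqrt m)}$ expected updates. We prove that this lower bound cannot be raised to $2^{\Omega(m)}$. On every formula of degree at most three, both algorithms terminate in $2^{O((m\log m)^{3/4})}$ expected updates, from every initial assignment and under every clause-selection rule.

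At degree four, we construct satisfiable formulas on which either prescribed algorithm needs $2^{\Omega(m)}$ expected updates while the other needs $O(m)$. The earlier exponential separations had degrees $8$ and $1740$. Thus both exponential running time and exponential separation first occur at degree exactly four, the threshold for NP-completeness. The precise exponent at degree three remains open between $1/2$ and $3/4$.
\end{abstract}

\section{Introduction}

The Moser--Tardos (MT) algorithm~\cite{MT10} and pure random-walk WalkSAT~\cite{Pap91,Sch99} both search for a satisfying assignment by repairing one unsatisfied clause at a time. MT redraws all variables of the clause, and WalkSAT flips one of them. We study their running times on formulas $F$ whose clauses contain three distinct variables, in terms of the largest number $\Delta(F)$ of occurrences of a variable.

The standard upper bounds for MT come from the Lov\'asz Local Lemma and its refinements~\cite{MT10,KS11,Har16}. WalkSAT takes polynomial time on satisfiable 2-CNF~\cite{Pap91} and on sufficiently sparse random formulas~\cite{CF14}. Exponential worst-case lower bounds for local search go back at least to Hirsch~\cite{Hir00}. For the decision problem, Tovey~\cite{Tov84} proved that every 3-CNF formula with $\Delta\le3$ is satisfiable and that satisfiability is NP-complete for $\Delta\le4$.

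The closest earlier work is that of Gao, He, and Jiang~\cite{GHJ26}. They proved that both algorithms take $O(m)$ expected updates when $\Delta\le2$, and that both take $2^{\Theta(\sqrt m)}$ on one family with $\Delta=3$. Their upper bound is specific to that family; for arbitrary formulas with $\Delta\le3$, we know of no earlier bound better than $2^{O(m)}$. They also separated the two algorithms. On a family with $\Delta=8$, WalkSAT takes $O(m^4)$ steps and MT takes $2^{\Omega(m)}$. On a family with $\Delta=1740$, MT takes $O(m)$ steps and WalkSAT takes $2^{\Omega(m)}$. These results leave two questions.
\begin{enumerate}
\item \textbf{The threshold for exponential time.} Can three occurrences per variable force $2^{\Omega(m)}$ expected updates? If not, how many are needed?
\item \textbf{The threshold for exponential separation.} What is the least degree at which one algorithm can take polynomial time while the other takes $2^{\Omega(m)}$?
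\end{enumerate}

\subsection{Our results}

The answer to both questions is four. Write $T_{\WS}(F)$ and $T_{\MT}(F)$ for the numbers of updates. In the \emph{standard setting}, the initial assignment is uniform and each step selects a uniformly random unsatisfied clause. Our main theorem holds in greater generality.

\begin{theorem}\label{thm:three}
There is an absolute constant $c$ such that every 3-CNF formula $F$ with $m\ge2$ clauses and $\Delta(F)\le3$ satisfies
\[
 \E{T_{\WS}(F)}\le 2^{c(m\log m)^{3/4}},\qquad
 \E{T_{\MT}(F)}\le 2^{c(m\log m)^{3/4}},
\]
from every initial assignment and under every adaptive clause-selection rule.
\end{theorem}

When $\Delta(F)\le3$, we can negate variables so that each occurs positively at most once. The proof gives a second bound in terms of the non-Horn clauses that remain.

\begin{theorem}\label{thm:horn}
In the setting of Theorem~\ref{thm:three}, suppose that every variable occurs positively at most once and that $h$ clauses have two or more positive literals. Then both algorithms take $2^{O((h+1)\log m)}$ expected updates.
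\end{theorem}

The hard family of~\cite{GHJ26} has $h=\Theta(\sqrt m)$. It is therefore optimal, up to a logarithmic factor in the exponent, among all formulas with $h=O(\sqrt m)$.

One more occurrence allows a linear-versus-exponential separation in each direction.

\begin{theorem}\label{thm:four}
There are satisfiable 3-CNF formulas $F_r^+$ and $F_r^-$, $r\ge1$, with $m=\Theta(r)$ clauses and $\Delta\le4$, such that in the standard setting
\begin{align*}
 \E{T_{\WS}(F_r^+)}&=O(m),& \E{T_{\MT}(F_r^+)}&=2^{\Omega(m)},\\
 \E{T_{\MT}(F_r^-)}&=O(m),& \E{T_{\WS}(F_r^-)}&=2^{\Omega(m)}.
\end{align*}
\end{theorem}

Combining these results with those of~\cite{GHJ26} gives three distinct regimes.

\begin{corollary}
For either algorithm in the standard setting, the largest expected running time on satisfiable 3-CNF formulas with at most $m$ clauses is
\[
\begin{cases}
 \Theta(m)&\text{for }\Delta\le2,\\
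 \text{between }2^{\Omega(\sqrt m)}\text{ and }2^{O((m\log m)^{3/4})}&\text{for }\Delta\le3,\\
 2^{\Theta(m)}&\text{for }\Delta\le4.
\end{cases}
\]
In particular, the degree in Theorem~\ref{thm:four} cannot be lowered.
\end{corollary}

We do not close the gap in the middle line.

\subsection{Technique overview}

Suppose that some clause is updated $2^L$ times in expectation. We sort the clauses into levels according to the logarithms of their expected update counts. A typical level contains about $w=m/L$ clauses, and a dimension count shows that only $O(w\log m)$ occurrences cross it. We then prove two facts about a window of consecutive levels.

First, a long window contains many non-Horn clauses (Proposition~\ref{prop:sparse}). Otherwise, the Borsuk--Ulam theorem provides a potential with nonnegative drift on the window and all levels above it. We modify this potential along the Horn clauses until its range is too small to be consistent with the update counts.

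Second, a window with $k$ boundary occurrences and no autarky contains only $O(k^2)$ non-Horn clauses (Proposition~\ref{prop:lean}). An autarky is a partial assignment satisfying every clause that it touches. Together, the two facts give an autarky on $O(w^3\log^3m)$ variables that touches a frequently updated clause. This forces $L=O(w^3\log^3m)$.

Exponential potentials measuring the distance to an autarky are used in~\cite{GHJ26}, and they descend from the random-walk analysis of~\cite{Sch99}. Our real-valued weightings extend the linear autarkies of~\cite{Kul00}. The second fact builds on the splitting method for minimally unsatisfiable formulas~\cite{KB00,Sze04}.

For Theorem~\ref{thm:four}, we use a chain of implications with extra clauses that MT violates regularly and WalkSAT violates only briefly. As in~\cite{GHJ26}, the difference comes from MT's ability to change two variables at once. Forcing opposite ends of the same chain gives the two separations.

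\subsection{Organization}

Section~\ref{sec:prelim} gives the model and the basic tools. Section~\ref{sec:three} proves Theorems~\ref{thm:three} and~\ref{thm:horn}. Section~\ref{sec:four} proves Theorem~\ref{thm:four}, and Section~\ref{sec:conclusion} discusses the remaining gap.

\section{Preliminary}\label{sec:prelim}

\subsection{Formulas and algorithms}

A formula is an indexed family of clauses, so repeated clauses are allowed. Let $V$ be the set of variables occurring in the 3-CNF formula $F$; thus $|V|\le3m$. At each step, an adaptive rule selects an unsatisfied clause using only the past. WalkSAT flips a uniformly random variable of that clause. MT replaces its three variables by independent uniform bits. Let $X_t$ be the assignment after $t$ updates, and let $T$ be the first time at which it satisfies $F$.

Fix an algorithm, an initial distribution, and a rule. Let $N_C$ be the expected number of updates of the clause $C$, so that $\E T=\sum_CN_C$. We write $\log$ for $\log_2$ and put $\clip(t)=\max\{-1,\min\{1,t\}\}$.

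\subsection{Two drift lemmas}

A \emph{weighting} is a vector $z\in\mathbb R^V$. For literals, put $z(x)=z_x$ and $z(\neg x)=-z_x$. For clauses, put
\[
 z(C)=\sum_{\ell\in C}z(\ell),\qquad q_z(C)=\sum_{\ell\in C}z(\ell)^2 .
\]
A weighting $z\in[-1,1]^V$ \emph{supports} $C$ if $z(\ell)=1$ for some $\ell\in C$, or if $z(C)\ge-q_z(C)/2$.

\begin{lemma}\label{lem:drift}
Let $F$ be satisfiable. Then $\E T\le\frac43e^{4|V|}$. Moreover, if $\mathcal S$ is the set of clauses supported by $z\in[-1,1]^V$, then
\begin{equation}\label{eq:drift}
 \sum_{C\in\mathcal S}q_z(C)N_C\le4e^{4\|z\|_1}\Bigl(1+\sum_{C\notin\mathcal S}N_C\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi(X)=\sum_xz_xX(x)$ and $Z=\exp(4(\psi-\min\psi))$, so that $1\le Z\le e^{4\|z\|_1}$. Updating an unsatisfied clause $C$ multiplies $Z$ in expectation by
\[
 \rho=\frac13\sum_{\ell\in C}e^{4z(\ell)}\quad\text{for WalkSAT},\qquad
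 \rho=\prod_{\ell\in C}\frac{1+e^{4z(\ell)}}2\quad\text{for MT}.
\]
We claim that $\rho\ge1+q_z(C)/4$ for $C\in\mathcal S$. If some $z(\ell)=1$, then $\rho\ge e^4/8$, which suffices. Otherwise the claim follows from $z(C)\ge-q_z(C)/2$ and the inequalities
\[
 e^{4t}\ge1+4t+3t^2,\qquad
 \ln\frac{1+e^{4t}}2=2t+\ln\cosh2t\ge2t+\frac54t^2\qquad(|t|\le1).
\]
Thus the drift of $Z$ is at least $q_z(C)/4$ at a supported clause, and it is at least $-e^{4\|z\|_1}$ at any clause. Telescoping proves \eqref{eq:drift} for the update counts up to any fixed time. The $\pm1$ weighting of a satisfying assignment supports every clause, which gives the bound on $\E T$. We may then let the time tend to infinity.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $F$ be satisfiable, and put $\gamma=1/3$ for WalkSAT and $\gamma=1/2$ for MT. For every variable $x$,
\[
 \phi(x):=\sum_{C\ni x}N_C-\sum_{C\ni\neg x}N_C=\frac{\E{X_T(x)}-\E{X_0(x)}}{\gamma}.
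\]
In particular, $|\phi(x)|\le1/\gamma\le3$.
\end{lemma}

\begin{proof}
An update makes each literal of the selected clause true with probability $\gamma$. Sum the expected changes in $X_t(x)$, using $\E T<\infty$.
\end{proof}

\subsection{Known results}

We use Hall's theorem and the following results.

\begin{theorem}[Borsuk--Ulam; see~\cite{Mat03}]\label{thm:bu}
If $K\subset\mathbb R^d$ is a convex body with $K=-K$, then every continuous odd map $\partial K\to\mathbb R^{d-1}$ has a zero.
\end{theorem}

\begin{theorem}[\cite{AHL02}]\label{thm:moore}
A graph on $n$ vertices with average degree at least $d>2$ has a cycle of length at most $2\log_{d-1}n+2$.
\end{theorem}

The last result allows clauses of any length, including zero. The \emph{deficiency} of a CNF formula $G$ is $\delta(G)=|G|-|\var(G)|$. We call $G$ \emph{minimally unsatisfiable} (MU) if it is unsatisfiable and all its proper subformulas are satisfiable. Suppose that a literal $\ell$ occurs in exactly one clause $P$ and that $\neg\ell$ also occurs. \emph{Eliminating} $\ell$ deletes $P$ and replaces each clause containing $\neg\ell$ by its resolvent with $P$.

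\begin{theorem}\label{thm:mu}
\begin{enumerate}
\item[(a)] Every MU formula has deficiency at least one \textup{\cite{AL86}}.
\item[(b)] An MU formula of deficiency one with at least one variable has a variable occurring exactly once with each sign \textup{\cite{DDK98}}.
\item[(c)] If $G'$ arises from $G$ by eliminating a literal, then $G$ is MU if and only if $G'$ is MU. In that case $\delta(G')=\delta(G)$ \textup{\cite[Lemma~9]{KZ13}}.
\end{enumerate}
\end{theorem}

\section{At Most Three Occurrences per Variable}\label{sec:three}

Throughout this section, $m\ge2$ and $\Delta(F)\le3$, so $F$ is satisfiable~\cite{Tov84}. Negating a variable everywhere only relabels the assignments. We therefore assume that every variable occurs positively at most once.

Call a clause \emph{branching} if it has at least two positive literals, and \emph{negative} if it has none. Draw an arc $C\to D$ if some variable occurs positively in $C$ and negatively in $D$. A set $U$ of clauses is \emph{closed} if every variable occurring in $U$ occurs positively in $U$. For a closed set, define
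\begin{equation}\label{eq:kappa}
 \kappa(U)=|\var(U)|-|U|=\sum_{C\in U}\bigl(\#\{\text{positive literals of }C\}-1\bigr).
\end{equation}
The clauses of $U$ contain $3|U|$ occurrences. Hence $\kappa(U)\ge0$, and the variables of $U$ have at most $3\kappa(U)$ occurrences outside $U$.

\subsection{Level sets}

Let $L$ be an integer with $2^{L/2}\ge500m^2$, and suppose that some clause has $N_C\ge2^L$. Let $\widetilde N_C$ be the maximum of $N_D$ over all clauses $D$ reachable from $C$, including $C$ itself. For integers $0\le j\le L/2$, put
\[
 U_j=\{C:\widetilde N_C\ge2^{L-j}\}.
\]
These sets are nonempty and increase with $j$.

\begin{lemma}\label{lem:levels}
Each $U_j$ is closed and contains no directed cycle. Moreover, $N_C\ge2^{L-j-1}$ for $C\in U_j$, and $N_C<2^{L-j}$ for $C\notin U_j$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:flow} gives $N_C\ge N_D-3$ for every arc $C\to D$. Thus $N_C\le\widetilde N_C\le N_C+3m$, which proves both estimates.

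If $\neg x\in D\in U_j$, then $N_D>3$, so Lemma~\ref{lem:flow} shows that $x$ occurs positively in some clause $C$. Since $\widetilde N_C\ge\widetilde N_D$, this clause lies in $U_j$. Hence $U_j$ is closed.

Consider a simple directed cycle of length $r$. Give weight $-1/r$ to one witnessing variable for each arc, and weight zero to all other variables. Each clause of the cycle contains exactly one of these variables positively and at least one negatively. Other clauses contain them only negatively. Thus $z(C)\ge0$ for every clause, and \eqref{eq:drift} gives $N_C\le4e^4m^2<250m^2$ on the cycle. So the cycle avoids $U_j$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $0\le i\le j\le L/2$. If $z\in[-1,1]^V$ supports every clause of $U_j$ and $\sum_{x\in\var(U_i)}|z_x|\ge1$, then
\[
 j-i\le6\|z\|_1+3\log m+8 .
\]
\end{lemma}

\begin{proof}
Some $C\in U_i$ has $q_z(C)\ge1/(9m^2)$. By \eqref{eq:drift} and Lemma~\ref{lem:levels},
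\[
 \frac{2^{L-i-1}}{9m^2}\le4e^{4\|z\|_1}\cdot2m\,2^{L-j}.
\]
Take logarithms.
\end{proof}

\begin{lemma}[Thin cuts]\label{lem:thin}
Let $g=\lceil3\log m\rceil+15$. If $i+g\le L/2$, then $\kappa(U_i)\le|U_{i+g}\setminus U_i|$.
\end{lemma}

\begin{proof}
Otherwise $|\var(U_i)|>|U_{i+g}|$. The linear equations $z(C)=0$ for $C\in U_{i+g}$ then have a solution that vanishes outside $\var(U_i)$ and has $\|z\|_1=1$. This contradicts Lemma~\ref{lem:gap}.
\end{proof}

\subsection{A weighting of small norm}

The next proposition is the main step. Its norm bound depends only logarithmically on the number of Horn clauses.

\begin{proposition}\label{prop:sparse}
Let $\varnothing\ne U\subseteq U'$ be closed sets, and suppose that $U'$ contains no directed cycle. Let $h$ be the number of branching clauses in $U'\setminus U$. There is a weighting $\widehat z\in[-1,1]^V$ supporting every clause of $U'$ such that
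\[
 \sum_{x\in\var(U)}|\widehat z_x|=1,\qquad
 \|\widehat z\|_1=O\bigl((\kappa(U)+h+1)\log m\bigr).
\]
\end{proposition}

Put $Y=\var(U)$. A \emph{gate} is a clause of $U'\setminus U$ with exactly one positive literal. We write it as $(x\vee\neg u\vee\neg v)$ and call $x$ its \emph{head} and $u,v$ its \emph{inputs}. Inputs are counted with multiplicity over the gates. No head lies in $Y$.

A variable of $U'$ that is not a head either lies in $Y$ or occurs positively in one of the $h$ branching clauses. Hence at most
\[
 t=3\kappa(U)+6h
\]
inputs are non-heads. A set $Q$ of gates is \emph{initial} if every input of a gate in $Q$ is a non-head or the head of a gate in $Q$. We call the latter a head of $Q$.

\begin{lemma}\label{lem:count}
For every initial set $Q$, the following hold.
\begin{enumerate}
\item[(a)] The heads of $Q$ have at most $t$ negative occurrences outside $Q$.
\item[(b)] At most $t$ heads of $Q$ fail to be an input of a gate in $Q$.
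\item[(c)] At most $2t$ inputs of gates outside $Q$ are non-heads or heads of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
At least $2|Q|-t$ of the $2|Q|$ inputs of $Q$ are heads of $Q$, and each head has at most two negative occurrences. This gives (a) and (b). Part (c) follows from (a) and the choice of $t$.
\end{proof}

A \emph{matching} assigns to each $C\in U'$ a variable $\mu(C)$ of $C$, with distinct variables for distinct clauses. A gate is \emph{forward} if it is matched to its head. We choose a matching for which every set of forward gates has a large boundary.

\begin{lemma}\label{lem:matching}
There is a matching with the following property. If $X$ is a set of forward gates and at most $b$ of their inputs are not heads of $X$, then $|X|=O(b\log m)$.
\end{lemma}

\begin{proof}
Consider the clause--variable incidence graph of $U'$, and put $\lambda=2\log_{5/4}(2m)+2$. Call a cycle \emph{useful} if it has length at most $\lambda$, consists of gates and heads, and contains an edge joining a gate to its own head. Select a maximal family of vertex-disjoint useful cycles.

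Give every edge weight $1/3$. Each clause has total weight one, and each variable has total weight at most one. Around each selected cycle, alternately add and subtract $1/3$ so that one edge from a gate to its own head receives weight zero. The totals are unchanged, so Hall's theorem gives a matching that uses only edges of positive weight. Every selected cycle now contains a gate that is not forward.

Let $X$ be as in the statement, and let $\overline X$ consist of its gates and their heads. This set has $2|X|$ vertices and spans at least $3|X|-b$ edges. Since all degrees are at most three, at most $2b$ edges leave it. No selected cycle lies inside $\overline X$, so at most $b$ selected cycles meet it. Delete all edges incident to their vertices. This removes at most $3b\lambda$ edges.

The edges representing negative occurrences form a bipartite graph of maximum degree two. This graph is simple because the two inputs of a gate are distinct. Its cycles are therefore disjoint and have length at least four. Delete one edge from each such cycle in $\overline X$, removing at most $|X|/2$ more edges.

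At least $\frac52|X|-b(1+3\lambda)$ edges remain in $\overline X$. If $|X|>4b(1+3\lambda)$, their average degree exceeds $9/4$. Theorem~\ref{thm:moore} then gives a cycle of length at most $\lambda$. It is useful and disjoint from all selected cycles, contradicting maximality.
\end{proof}

Fix this matching. We next construct a weighting with the right signs, without yet controlling its norm.

\begin{lemma}\label{lem:fixed}
There is a weighting $z$, vanishing outside $\var(U')$, with the following properties.
\begin{enumerate}
\item[(a)] $\sum_{x\in Y}|z_x|=1$, and $|z_x|\le1$ unless $x$ is the head of a forward gate.
\item[(b)] Each $C\in U'$ has $z(C)\ge0$ or contains a literal $\ell$ with $z(\ell)=1$.
\item[(c)] Each gate $C$ with $z(C)<0$ has an input $u$ with $z_u=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the set of variables in $\var(U')\setminus Y$ that are not heads of forward gates. Extend any $(\xi,\eta)\in\mathbb R^Y\times\mathbb R^J$ to a weighting $z$ by setting $z_x=z_u+z_v$ at each forward gate. By acyclicity, this defines a linear map. Fix $C_0\in U$ and impose the following equations.
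\begin{itemize}
\item If $\mu(C)\in Y$ and $C\ne C_0$, require $z(C)=0$.
\item If $\mu(C)\in J$ and $\ell$ is its literal in $C$, require $z(\ell)=\clip\bigl(z(\ell)-z(C)\bigr)$.
\item If $x\in J$ is unmatched, require $z_x=0$.
\end{itemize}
Since $\mu(C_0)\in Y$, there are at most $|Y|-1$ equations of the first kind. The other equations have the form $\eta=\Gamma(\xi,\eta)$, where $\Gamma$ is continuous and odd and takes values in $[-1,1]^J$.

Theorem~\ref{thm:bu} gives a solution on the boundary of $\{\|\xi\|_1\le1,\ \|\eta\|_\infty\le2\}$. It has $\|\eta\|_\infty\le1$, and hence $\|\xi\|_1=1$. This proves (a). Since $-z$ is also a solution, we may assume that $z(C_0)\ge0$.

Now $z(C)<0$ is possible only if $\mu(C)\in J$. In that case the second equation forces $z(\ell)=1$ for the matched literal. If $C$ is a gate, it is not forward, so this literal is negative. This proves (b) and (c).
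\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Start with $z$ from Lemma~\ref{lem:fixed}. Apart from clipping, we change only the weights of heads. The non-heads contribute at most $1+3h$ to the norm, and the weights on $Y$ do not change.

\medskip\noindent\emph{Step 1: Lowering the heads.}
Put $\epsilon=1/(8m^2)$, and let $r_x=0$ for non-heads. For each gate $(x\vee\neg u\vee\neg v)$, in topological order, set
\[
 r_x=\begin{cases}
 \epsilon&\text{if }r_u=r_v=0\text{ and }|z_x|\ge1/m,\\
 r_u+r_v&\text{otherwise.}
 \end{cases}
\]
Let $y=z-r$, and let $\overline y=\clip(y)$ coordinatewise. We claim that $\overline y$ supports every $C\in U'$.

This is clear if some $y(\ell)\ge1$, which by Lemma~\ref{lem:fixed}(c) covers all gates with $z(C)<0$. Otherwise clipping lowers no literal of $C$, so $\overline y(C)\ge y(C)$. A non-gate contains heads only negatively, so $y(\ell)\ge z(\ell)$ for each of its literals, and Lemma~\ref{lem:fixed}(b) gives $y(C)\ge0$. For a gate with $z(C)\ge0$, we have $y(C)=z(C)$ unless the first case in the definition of $r_x$ applies. In that case $y(C)\ge-\epsilon$ and $|\overline y_x|\ge1/(2m)$, so $\overline y(C)\ge-q_{\overline y}(C)/2$. The claim follows.

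\medskip\noindent\emph{Step 2: The live gates.}
In topological order, call a gate \emph{dead} if it has an input $u$ with $y_u\le-1$ or an input that is the head of a dead gate. Call all other gates \emph{live}, and use the same words for their heads. The live gates form an initial set. We show that
\begin{equation}\label{eq:live}
 \sum_{x\text{ a live head}}|\overline y_x|\le1+O(t\log m).
\end{equation}
A head with $r_x=0$ has $|\overline y_x|<1/m$, so these heads contribute at most one. Every other live head belongs to one of three classes, each of which has size $O(t\log m)$.

The first class has $0<r_x<m+3$. For $i\ge0$, let $Q_i$ be the set of gates whose heads satisfy $r_x<2^i\epsilon$. This set is initial because $r$ is nondecreasing from inputs to heads. A gate in $Q_{i+1}\setminus Q_i$ has an input $u$ with $r_u<2^i\epsilon$. Thus $|Q_{i+1}\setminus Q_i|\le2t$ by Lemma~\ref{lem:count}(c). Every positive $r_x$ is at least $\epsilon$, so $O(\log m)$ values of $i$ cover the class.

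The second class has $r_x\ge m+3$ and $z_x\le m+2$. Here $y_x\le-1$, so $x$ is not an input of a live gate. There are at most $t$ such live heads by Lemma~\ref{lem:count}(b).

The third class has $z_x>m+2$. Let $X$ consist of the live gates with such heads and all live gates reachable from them along paths of gates. These paths contain only live gates. Both inputs of a live gate satisfy $z_u\ge y_u>-1$. Lemma~\ref{lem:fixed}(c) therefore gives $z_x\ge z_u+z_v$, so the weight falls by less than one at each step of a path. All heads of $X$ consequently have $z_x>1$, and Lemma~\ref{lem:fixed}(a) shows that all gates of $X$ are forward. The live gates outside $X$ form an initial set. By Lemma~\ref{lem:count}(c), at most $2t$ inputs of $X$ are not heads of $X$. Lemma~\ref{lem:matching} gives $|X|=O(t\log m)$, proving \eqref{eq:live}.

\medskip\noindent\emph{Step 3: The dead gates.}
Call a gate \emph{inner} if both its inputs are dead heads. For the head $x$ of an inner gate, choose one input and denote it by $\pi(x)$. \emph{Mark} each dead head that occurs negatively in a clause of $U'$ other than an inner gate.

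There are at most $3t$ marked heads. Indeed, Lemma~\ref{lem:count}(a), applied to the set of all gates, accounts for at most $t$ occurrences in non-gates. No dead head occurs in a live gate. Finally, Lemma~\ref{lem:count}(c), applied to the live gates, shows that at most $2t$ dead gates are not inner. Each of them has at most one dead head as an input.

For a dead head $x$, let $d(x)\ge0$ be the least number of applications of $\pi$ leading from a marked head to $x$. Set
\[
 \widehat z_x=-\frac2{d(x)+2},
\]
with $\widehat z_x=0$ if no marked head leads to $x$. For every other variable, set $\widehat z_x=\overline y_x$. The dead heads contribute at most $3t\sum_{d=0}^m2/(d+2)=O(t\log m)$ to the norm. Together with \eqref{eq:live}, this proves the norm bound.

It remains to check that every clause of $U'$ is still supported. A clause containing a marked head negatively has a literal of weight one. So does a dead gate with no dead head as an input, since one of its inputs retains the weight $-1$.

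For an inner gate $C$ with head $x$, both inputs have nonpositive weight. If $\widehat z_x=0$, then $\widehat z(C)\ge0$. Otherwise put $d=d(x)$. Since $d(\pi(x))\le d+1$,
\[
 \widehat z(C)\ge\frac2{d+3}-\frac2{d+2}\ge-\frac2{(d+2)^2}\ge-\frac{q_{\widehat z}(C)}2 .
\]
Every remaining clause contains no dead head and is supported by Step~1.
\end{proof}

\subsection{Formulas without autarkies}

In this subsection, clauses may be short or empty. An \emph{autarky} of $G$ is an assignment to a nonempty subset of $\var(G)$ that satisfies every clause containing an assigned variable. A formula is \emph{lean} if it has no autarky.

Call $G$ \emph{narrow} if each clause has at most three literals, on distinct variables, and each variable occurs at most once positively and at most twice negatively. For such a formula, let $s(G)$ be the number of clauses with no positive literal, and let
\[
 \omega(G)=\sum_{C\in G}(3-|C|)
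\]
be the number of missing literals.

\begin{proposition}\label{prop:lean}
Every lean narrow formula satisfies $s(G)\le2\omega(G)^2$.
\end{proposition}

For $H\subseteq G$, form $G/H$ by deleting the clauses of $H$ and erasing the variables of $H$ from the other clauses. Then
\[
 \delta(G)=\delta(H)+\delta(G/H).
\]
An autarky of $G/H$ is an autarky of $G$, so $G/H$ is lean whenever $G$ is. Also, MU formulas are lean, and nonempty lean formulas are unsatisfiable. Repeatedly removing an MU subformula and applying Theorem~\ref{thm:mu}(a) shows that every nonempty lean formula has deficiency at least one. Consequently, a proper subformula of a lean formula has smaller deficiency, and a lean formula of deficiency one is MU.

The next lemma is a form of the splitting results of~\cite{KB00}. We prove the version that we need.

\begin{lemma}\label{lem:split}
Let $G$ be MU.
\begin{enumerate}
\item[(a)] If $\delta(G)=1$, then every nonempty clause has a literal that occurs in no other clause.
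\item[(b)] If $\delta(G)\ge2$, there is a variable $x$ such that both $G|_{x=0}$ and $G|_{x=1}$ have an MU subformula of deficiency less than $\delta(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts by induction on the number of variables. For (a), take the variable given by Theorem~\ref{thm:mu}(b). The claim holds for the two clauses containing it. For all other clauses, eliminate this variable and apply induction. The resolvent retains every other literal of the two clauses, so uniqueness carries back to $G$.

For (b), suppose first that some literal occurs in exactly one clause $P$. Eliminate it to obtain $G'$. Induction gives a variable $x$ and suitable MU subformulas $G_b'$ of $G'|_{x=b}$. If $G_b'$ uses no resolvent, it is already a subformula of $G|_{x=b}$. Otherwise, replace its resolvents by their parents, including $P$, restricted by $x=b$. None of these parents is satisfied by $x=b$. By Theorem~\ref{thm:mu}(c), we obtain an MU subformula of $G|_{x=b}$ with deficiency $\delta(G_b')$.

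Now suppose that every variable occurs at least twice with each sign. Take any $x$ and $b$, and let an MU subformula $G_b$ of $G|_{x=b}$ arise from $H\subseteq G$. The set $H$ omits at least two clauses. It is therefore satisfiable, so it contains $x$, and $\delta(G_b)=\delta(H)+1$.

If $\delta(G_b)\ge\delta(G)$, then the nonempty lean formula $G/H$ has deficiency one. It is MU and has at least two clauses. By Theorem~\ref{thm:mu}(b), it has a variable occurring once with each sign. This variable does not occur in $H$, contradicting our assumption on $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lean}]
We may assume that $G$ is nonempty. For a narrow formula $H$, put
\[
 \sigma(H)=\sum_{x\in\var(H)}\bigl(3-\Delta(x,H)\bigr)\ge0,
\]
where $\Delta(x,H)$ counts the occurrences of $x$ in $H$. Counting occurrences gives $3\delta(H)=\omega(H)-\sigma(H)$. If $H\subseteq G$, then forming $G/H$ erases at most $\sigma(H)$ literals. Hence
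\begin{equation}\label{eq:omega}
 \omega(G/H)\le\omega(G)-\omega(H)+\sigma(H)=\omega(G)-3\delta(H).
\end{equation}

Write $\delta=\delta(G)$ and $\omega=\omega(G)$. Let $\beta(1)=1$ and $\beta(d)=2(d-1)$ for $d\ge2$. We prove by induction on $\delta$ that
\begin{equation}\label{eq:lean}
 s(G)\le\beta(\delta)(\omega+2\delta).
\end{equation}
Since $\delta\le\omega/3$, this implies the proposition. Note that a clause with no positive literal keeps this property when literals are erased.

If $\delta=1$, then $G$ is MU. The bound is immediate if $G$ is a single empty clause. Otherwise no clause is empty. By Lemma~\ref{lem:split}(a), each clause counted by $s(G)$ contains the only negative occurrence of some variable. That variable occurs exactly twice, so $s(G)\le\sigma(G)\le\omega$.

Suppose that $\delta\ge2$ and $G$ is not MU. Take an MU subformula $H$. Both $H$ and $G/H$ are lean, and their deficiencies are positive and sum to $\delta$. By \eqref{eq:omega}, each has at most $\omega$ missing literals. Now \eqref{eq:lean} follows from
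\[
 s(G)\le s(H)+s(G/H),\qquad \beta(d)+\beta(\delta-d)\le\beta(\delta).
\]

Finally, suppose that $\delta\ge2$ and $G$ is MU. Take $x$ and MU subformulas $G_0,G_1$ from Lemma~\ref{lem:split}(b), arising from $H_0,H_1\subseteq G$. The union $H_0\cup H_1$ is unsatisfiable, so it equals $G$. Setting $x$ erases at most two literals, and therefore
\[
 \omega(G_b)+2\delta(G_b)\le\omega+2\delta\qquad(b=0,1).
\]
If both $G_b$ have deficiency one, then $s(G)\le s(G_0)+s(G_1)\le2(\omega+2\delta)$, as required.

Otherwise, some $G_b$ has deficiency $d$ with $2\le d\le\delta-1$. The variable $x$ occurs in $H_b$, since otherwise $H_b$ would be an unsatisfiable proper subformula of $G$. Thus $\delta(H_b)=d-1$. The lean formula $G/H_b$ has deficiency $\delta-d+1\in[2,\delta-1]$ and, by \eqref{eq:omega}, at most $\omega$ missing literals. Induction gives
\[
 s(G)\le s(G_b)+s(G/H_b)\le\bigl(2(d-1)+2(\delta-d)\bigr)(\omega+2\delta)=\beta(\delta)(\omega+2\delta).\qedhere
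\]
\end{proof}

\subsection{Completing the upper bounds}

Let $h(i,j)$ count the branching clauses of $U_j\setminus U_i$. Apply Proposition~\ref{prop:sparse} to $U_i\subseteq U_j$ and then apply Lemma~\ref{lem:gap}. This gives an absolute constant $c_1$ such that
\begin{equation}\label{eq:many}
 j-i\le c_1\bigl(\kappa(U_i)+h(i,j)+1\bigr)\log m
 \qquad(0\le i\le j\le L/2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
Let $L=\lceil A(h+1)\log m\rceil$ for a large absolute constant $A$, and suppose that some $N_C\ge2^L$. By \eqref{eq:kappa}, $\kappa(U_0)\le2h$. Taking $i=0$ and $j=\lfloor L/2\rfloor$ contradicts \eqref{eq:many}. Hence $\E T\le m2^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
With $g$ as in Lemma~\ref{lem:thin}, put
\[
 L=\lceil A(m\log m)^{3/4}\rceil,\qquad w=\frac mL,\qquad k=24gw,\qquad
 \ell=\lceil200c_1k^2\log m\rceil,
\]
where we take $c_1\ge1$. Lemma~\ref{lem:drift} handles bounded $m$. So, once $A$ is fixed, we may assume that $w\ge1$ and $2^{L/2}\ge500m^2$. Since $\ell w=O(w^3\log^3m)=O(L/A^4)$, we can choose the absolute constant $A$ so that $\ell w\le L/1000$.

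Suppose that some $N_C\ge2^L$. The interval $[0,L/2]$ contains at least $L/(12\ell)$ consecutive blocks of length $3\ell$. One of them, say $[a,a+3\ell]$, satisfies
\[
 |U_{a+3\ell}\setminus U_a|\le12\ell w .
\]
Its first and last thirds each contain at least $\ell/(2g)$ consecutive blocks of length $g$. By averaging and Lemma~\ref{lem:thin}, there are $i\in[a,a+\ell]$ and $j\in[a+2\ell,a+3\ell]$ such that
\[
 \kappa(U_i)\le k,\qquad\kappa(U_j)\le k .
\]

Let $W=U_j\setminus U_i$. Form a narrow formula $G$ from $W$ by erasing every variable that also occurs outside $W$. Variables of $U_i$ account for at most $3\kappa(U_i)$ erased literals. At most $3\kappa(U_j)$ variables of $U_j$ occur outside $U_j$, and each accounts for at most two erased literals. Therefore $\omega(G)\le9k$.

If $G$ is lean, then Proposition~\ref{prop:lean} shows that $W$ has at most $162k^2$ negative clauses. By \eqref{eq:kappa},
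\[
 h(i,j)\le162k^2+\kappa(U_j)-\kappa(U_i)\le163k^2 .
\]
Then \eqref{eq:many} gives $\ell\le j-i\le165c_1k^2\log m$, contradicting the choice of $\ell$.

Thus $G$ has an autarky. Its variables occur only in $W$, so it is an autarky of $F$ on at most $3|W|\le36\ell w$ variables. Give these variables weight $1$ or $-1$ according to their assigned values, and give all others weight zero. This weighting supports every clause of $F$. For a clause $C\in W$ that it touches, Lemma~\ref{lem:levels} and \eqref{eq:drift} yield
\[
 2^{L/2-1}\le N_C\le4e^{144\ell w}\le4\cdot2^{L/4}.
\]
This is a contradiction. Hence every $N_C$ is less than $2^L$, and $\E T\le m2^L$.
\end{proof}

\section{Two Separating Families with Four Occurrences per Variable}\label{sec:four}

\subsection{Construction}

Let $n=40r$, and introduce variables $p_0,\dots,p_n$. For $1\le i\le n$, link $i$ joins $p_{i-1}$ to $p_i$ using fresh auxiliary variables. If $40\nmid i$, it is a \emph{damping link}, with clauses
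\[
 A_i=(\neg p_{i-1}\vee p_i\vee u_i),\qquad(\neg u_i),\qquad
 E_i=(\neg p_{i-1}\vee\neg p_i\vee\neg u_i).
\]
If $40\mid i$, it is a \emph{doubling link}, with clauses
\[
 A_i=(\neg p_{i-1}\vee u_i\vee v_i),\qquad(\neg u_i\vee p_i),\qquad(\neg v_i\vee p_i).
\]
Each link implies $p_{i-1}\Rightarrow p_i$. Add the clause $(p_0)$ for $F_r^+$, and add $(\neg p_n)$ for $F_r^-$.

We pad short clauses using enforcers, as in~\cite{Tov84,ZPS24}. Fill each missing position with a fresh positive literal $f$, and add the following nine clauses on further fresh variables:
\begin{gather*}
 (\neg f\vee a_1\vee a_2),\qquad(\neg f\vee\neg b\vee c),\qquad(\neg f\vee\neg b\vee\neg c),\\
 (\neg a_j\vee b\vee d_j),\qquad(\neg a_j\vee\neg d_j\vee e_j),\qquad(\neg a_j\vee\neg d_j\vee\neg e_j)\qquad(j=1,2).
\end{gather*}
The all-zero assignment satisfies these clauses. They force $f=0$: if $f=1$, then some $a_j=1$, so $d_j=0$ and $b=1$, and one of the clauses containing $c$ fails.

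Both resulting formulas have $\Theta(r)$ clauses, three distinct variables per clause, and $\Delta\le4$. The all-zero assignment satisfies $F_r^-$. To satisfy $F_r^+$, set all $p_i$ and the auxiliary variables of the doubling links to one, and set everything else to zero.

\subsection{The update counts along the chain}

Let $x_i$ be the sum of $N_C$ over the clauses of link $i$ that contain $\neg p_{i-1}$. Let $x_{n+1}$ be the expected update count of the padded clause $(\neg p_n)$ in $F_r^-$, and put $x_{n+1}=0$ in $F_r^+$. The definition of $\phi$ in Lemma~\ref{lem:flow} gives
\begin{align}
 x_{i+1}&=x_i-2N_{E_i}-\phi(p_i)&&\text{at a damping link},\label{eq:damp}\\
 x_{i+1}&=2x_i-\phi(p_i)-\phi(u_i)-\phi(v_i)&&\text{at a doubling link}.\label{eq:double}
\end{align}

\begin{lemma}\label{lem:damp}
In the standard setting, every damping link satisfies
\[
 N_{E_i}\le\frac38\quad\text{for WalkSAT},\qquad
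 x_i-2N_{E_i}\le\frac{55}{57}x_i\quad\text{for MT}.
\]
\end{lemma}

\begin{proof}
The variables $p_i$ and $u_i$ occur positively only in $A_i$, and both are zero when $A_i$ is unsatisfied. Hence WalkSAT never enters the state $p_i=u_i=1$ from another state. It starts there with probability $1/4$. Each update of $E_i$ requires this state and leaves it with probability $2/3$. Thus $N_{E_i}\le\frac14\cdot\frac32$.

For MT, an update of $A_i$ makes $E_i$ unsatisfied with probability $1/8$. At most seven clauses, including $A_i$ and $E_i$, contain one of $p_{i-1},p_i,u_i$. Until one of them is updated, $E_i$ remains unsatisfied. Under the uniform rule, the first of them to be updated is $E_i$ with probability at least $1/7$. This occurs before the next update of $A_i$, so $N_{E_i}\ge N_{A_i}/56$. Since $x_i=N_{A_i}+N_{E_i}$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:linear}
If $x_1,\dots,x_{n+1}$ are bounded by an absolute constant, then $\E T=O(m)$.
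\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:flow}. Each clause of link $i$ other than $A_i$ contains $\neg u_i$ or $\neg v_i$, so its count is at most $N_{A_i}+3\le x_i+3$. The clause $(p_0)$ has count at most $x_1+3$. Each enforcer clause contains $\neg f$ or some $\neg a_j$, so its count exceeds that of the padded clause by at most six.
\end{proof}

\subsection{The expected times of the two algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Every period of the chain has $39$ damping links and one doubling link. We use the inequality
\begin{equation}\label{eq:period}
 2\Bigl(\frac{55}{57}\Bigr)^{39}<\frac12 .
\end{equation}

\emph{WalkSAT on $F_r^+$.} Since $|\phi|\le3$, equations \eqref{eq:damp} and \eqref{eq:double} and Lemma~\ref{lem:damp} give $x_i\le x_{i+1}+4$ at damping links and $x_i\le(x_{i+1}+9)/2$ at doubling links. Working backward from $x_{n+1}=0$ shows that all $x_i$ are bounded by an absolute constant. Lemma~\ref{lem:linear} applies.

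\emph{MT on $F_r^+$.} Every satisfying assignment has $p_i=1$ for all $i$, so $\phi(p_i)=1$. It also satisfies $u_i\vee v_i$ at each doubling link, so $\phi(u_i)+\phi(v_i)\ge0$. Hence $x_{i+1}+1\le\frac{55}{57}x_i$ at damping links and $x_{i+1}\le2x_i$ at doubling links. In particular, $x_{n-39}\ge1$. By \eqref{eq:period}, we obtain $\E T\ge x_1\ge2^{r-1}$.

\emph{MT on $F_r^-$.} Here $x_1=-\phi(p_0)\le2$. We have $x_{i+1}\le\frac{55}{57}x_i+2$ at damping links and $x_{i+1}\le2x_i+6$ at doubling links. By \eqref{eq:period}, all $x_i$ are bounded by an absolute constant, and Lemma~\ref{lem:linear} applies again.

\emph{WalkSAT on $F_r^-$.} Every satisfying assignment sets all $p_i,u_i,v_i$ to zero, so $\phi=-3/2$ on these variables. Thus $x_1=3/2$. At damping links, $x_{i+1}\ge x_i-\frac34+\frac32\ge x_i$. At doubling links, $x_{i+1}\ge2x_i$. Therefore $\E T\ge x_{n+1}\ge2^r$.
\end{proof}

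\section{Conclusion}\label{sec:conclusion}

The worst-case running times of WalkSAT and MT on bounded-occurrence 3-CNF change twice. They become superpolynomial at three occurrences, as shown in~\cite{GHJ26}, and they become exponential in the number of clauses exactly at four. The second transition coincides with the onset of NP-completeness and with the first exponential separations between the algorithms.

We conjecture that the worst case at degree three is $2^{m^{1/2+o(1)}}$. Theorem~\ref{thm:horn} proves this for formulas with $O(\sqrt m)$ non-Horn clauses, but in general we obtain only the exponent $3/4$. The loss comes from the last step, which finds an autarky on about $w^3$ variables when a typical level has $w$ clauses. Replacing that autarky by a supporting weighting of norm $w\,m^{o(1)}$ would prove the conjecture.

\end{document}
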